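# A square-root law for mean-square-error sensor selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known guarantees for greedily reducing the mean-square error (MSE) decay like $1/\rho$, where $\rho$ is the signal-to-noise ratio of the strongest sensor. We determine the exact worst-case submodularity ratio of the MSE reduction for every $\rho$, for sensors of any rank. It is asymptotic to $4/\sqrt\rho$. Greedy selection therefore attains a fraction $(4-o(1))/\sqrt\rho$ of the optimal reduction. Unless P = NP, no polynomial-time algorithm improves either the exponent or the constant 4. We deduce guarantees of order $\rho^{-1/2}$ for Kalman smoothing and filtering.

## 1. Introduction

### 1.1 The problem

Let $\mathcal O$ be a finite set of sensors with information matrices $M_u\succeq0$, and let $M_0\succ0$ be the prior precision. The error covariance and the MSE reduction of a set $S\subseteq\mathcal O$ are

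$$Y(S)=\Big(M_0+\sum_{u\in S}M_u\Big)^{-1},\qquad f(S)=\operatorname{tr}Y(\emptyset)-\operatorname{tr}Y(S).\tag{1}$$

The function $f$ is nondecreasing, and $-f$ is the normalized objective of Chamon, Pappas and Ribeiro [1]. A sensor is *scalar* if $M_u$ has rank one.

Write $f(T\mid S)=f(S\cup T)-f(S)$ and $\mathrm{OPT}_s=\max_{|S|\le s}f(S)$. Let $G_r$ be the set obtained after $r$ greedy steps. The *submodularity ratio* of Das and Kempe [2] is the largest $\gamma\le1$ such that

$$\sum_{u\in T}f(u\mid S)\ \ge\ \gamma\,f(T\mid S)\qquad\text{for all disjoint }S,T.\tag{2}$$

By (2), each greedy step closes at least a fraction $\gamma/s$ of the remaining gap to $\mathrm{OPT}_s$. Hence, as in [2],

$$f(G_r)\ge(1-e^{-\gamma r/s})\,\mathrm{OPT}_s.\tag{3}$$

With $\|\cdot\|$ the spectral norm, define

$$h=\max_u\|M_0^{-1/2}M_uM_0^{-1/2}\|,\qquad \rho=\frac{\max_u\|M_u\|}{\lambda_{\min}(M_0)},\qquad \kappa=\frac{\lambda_{\max}(M_0+\sum_{u}M_u)}{\lambda_{\min}(M_0)}.$$

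These parameters satisfy $h\le\rho\le\kappa-1$.

### 1.2 Previous results

- The main MSE bound of [1, Theorem 3] is that $f(u\mid S)\ge\alpha f(u\mid S')$ for $S\subseteq S'$ and $u\notin S'$, with $\alpha\ge1/\kappa$. This gives $\gamma\ge1/\kappa$.
- Kohara et al. [4] used the curvature theorem of Bian et al. [3] to improve the resulting greedy factor for smoothing to $c^{-1}(1-e^{-c/\kappa})$, where $c=1-\kappa^{-2}$.
- For scalar sensors, Harshaw et al. [5, Claim 10] proved $\gamma\ge1/(1+\rho)$. Thiery and Ward [6] describe this as the tightest known estimate. Its refinement $\gamma\ge1/(1+h)$ appears for coordinate measurements in Jain, Seth and Tomar [7, §4.2], who also give sharp bounds for diagonally dominant priors.
- Mussmann [8] studied the remaining MSE instead of the reduction. For scalar sensors he showed that greedy is within a factor $h+1.582$ of the minimum, and that linear dependence on $h$ is necessary for that quantity.
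- Ye et al. [9] showed that the steady-state Kalman filter MSE has no constant-factor approximation unless P = NP. Their result places no bound on the signal-to-noise ratio.

To my knowledge, $1/(1+\rho)$ is the best previous general bound on $\gamma$ in terms of $\rho$.

### 1.3 New results

Let $\rho_0=2+2\sqrt2$, and define the continuous decreasing function

$$\Gamma(\rho)=\begin{cases}\Big(1+\dfrac{3-2\sqrt2}{4}\,\rho\Big)^{-1},&0\le\rho\le\rho_0,\\[3mm]\dfrac{4\sqrt{1+\rho}}{(1+\sqrt{1+\rho})^2},&\rho\ge\rho_0.\end{cases}$$

**Theorem 1 (the exact ratio).**

(a) Every instance, with sensors of any rank, has $\gamma\ge\Gamma(\rho)$. Consequently
$$f(G_r)\ge\big(1-e^{-\Gamma(\rho)r/s}\big)\,\mathrm{OPT}_s.$$

(b) For every $\rho>0$, the infimum of $\gamma$ over instances with parameter $\rho$ equals $\Gamma(\rho)$, even for scalar sensors.

(c) Every instance also has $\gamma\ge\Big[1+h\big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\big)^2\Big]^{-1}$.

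| $\rho$ | $1$ | $10$ | $100$ | $10^4$ |
|---|---|---|---|---|
| previous bound $1/(1+\rho)$ | 0.500 | 0.091 | 0.0099 | 0.0001 |
| exact value $\Gamma(\rho)$ | 0.959 | 0.712 | 0.329 | 0.039 |

We have $\Gamma(\rho)\ge(1+\rho)^{-1/2}\ge\kappa^{-1/2}$. So on every instance with a nonzero sensor, (a) strictly improves both $1/\kappa$ and $1/(1+\rho)$, and (c) strictly improves $1/(1+h)$. Substituting (a) for the bound $\gamma\ge1/\kappa$ in [4] improves the factor there to $c^{-1}(1-e^{-c\Gamma(\rho)})$.

**Theorem 2 (optimality).** Fix $\rho\ge\rho_0$ and $\varepsilon>0$, and consider instances whose parameter is at most $\rho$.

(a) There is such an instance, with scalar sensors, on which $f(G_s)<(\Gamma(\rho)+\varepsilon)\mathrm{OPT}_s$.

(b) It is NP-hard to find a set $S$ with $|S|\le s$ and $f(S)\ge(\Gamma(\rho)+\varepsilon)\mathrm{OPT}_s$.

Thus, if P ≠ NP, the best polynomial-time factor lies between $1-e^{-\Gamma(\rho)}$ and $\Gamma(\rho)$. As $\rho\to\infty$ it is $(4+o(1))/\sqrt\rho$, and greedy selection attains this rate. Theorem 3 in Section 5 gives the consequences for Kalman filtering and smoothing.

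The square-root rate cannot be obtained by bounding the constant $\alpha$ of [1] more carefully. For $k\ge1$, take $M_0=\operatorname{diag}(k,1)$, $M_1=ww^\top$ with $w=(\sqrt k,1)^\top$, and $M_2=\epsilon e_1e_1^\top$. Then $f(2\mid\emptyset)/f(2\mid\{1\})\to9/(k+4)=9/(\rho+3)$ as $\epsilon\to0$.

## 2. Proof of Theorem 1(a) and (c)

Write $\psi(t)=t/(1+t)$. If $Y\succ0$ and $V$ is any matrix of compatible size, the Woodbury identity gives

$$\operatorname{tr}Y-\operatorname{tr}(Y^{-1}+VV^\top)^{-1}=\operatorname{tr}\big[B(I+A)^{-1}\big],\qquad A=V^\top YV,\quad B=V^\top Y^2V.\tag{4}$$

### 2.1 Reduction to columns

Scale all matrices so that $\lambda_{\min}(M_0)=1$. Fix disjoint $S,T$ and put $Y=Y(S)$. Its spectrum lies in $[1/\kappa,1]$.

Discard zero sensors. For $u\in T$, write $M_u=V_uV_u^\top$ with $V_u$ of full column rank. After multiplying $V_u$ on the right by an orthogonal matrix, we may assume that $V_u^\top YV_u$ is diagonal.

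Let $V$ be the concatenation of the $V_u$, and let $v_j$ be its columns. Put

$$a_j=v_j^\top Yv_j,\qquad b_j=v_j^\top Y^2v_j,\qquad \beta_j=\frac{b_j}{1+a_j}.$$

Then $|v_j|^2\le\rho$ and $a_j\le h$. Applying (4) to $V$ and to each $V_u$ gives

$$f(T\mid S)=\operatorname{tr}[B(I+A)^{-1}],\qquad\sum_{u\in T}f(u\mid S)=\sum_j\beta_j.\tag{5}$$

### 2.2 Separating the columns

**Lemma 1.** Let $W$ be a real matrix, and let $R$ and $D$ be symmetric matrices of compatible sizes. Then

$$\operatorname{tr}\big[W^\top R^2W(I+W^\top W)^{-1}\big]\le\|D\|_F^2+\|RW-WD\|_F^2.$$

*Proof.* Padding the matrices with zeros changes none of the three terms, so assume that $W$ is square. Take a singular value decomposition of $W$ and conjugate $R$ and $D$ by its two orthogonal factors. This reduces to the case $W=\operatorname{diag}(\sigma_i)$ with $\sigma_i\ge0$. The left side is then $\sum_{i,j}R_{ij}^2\,\psi(\sigma_j^2)$.

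By the symmetry of $R$ and $D$ and the inequality $2\sigma_i\sigma_j\le\sigma_i^2+\sigma_j^2$,

$$\|RW-WD\|_F^2=\sum_{i,j}(R_{ij}\sigma_j-\sigma_iD_{ij})^2\ge\sum_{i,j}\sigma_j^2\big(|R_{ij}|-|D_{ij}|\big)^2.$$

Now apply $\min_d\,[d^2+\sigma^2(r-d)^2]=r^2\psi(\sigma^2)$ to each pair $(i,j)$. ∎

**Lemma 2.** Let $\ell$ be a function with $0<\ell(y)\le\sqrt y$ on $(0,1]$. For all real numbers $c_j$,

$$f(T\mid S)\le\sum_j\Big[c_j^2+\big|(Y-c_j\ell(Y))v_j\big|^2\Big].$$

*Proof.* Take $W=\ell(Y)V$, $R=Y\ell(Y)^{-1}$ and $D=\operatorname{diag}(c_j)$. Then $W^\top R^2W=B$ and $W^\top W\preceq A$. By (5), $f(T\mid S)$ is at most the left side of Lemma 1. The $j$th column of $RW-WD$ is $(Y-c_j\ell(Y))v_j$. ∎

Fix one column and drop its index. Let $\nu$ be the measure defined by $\int\phi\,d\nu=v^\top\phi(Y)v$. It has mass at most $\rho$, and $a=\int y\,d\nu$ and $b=\int y^2d\nu$.

To prove (a), it now suffices to choose one function $\ell$, depending only on $\rho$, such that every column admits a number $c$ with

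$$Q(c):=c^2+\int(y-c\,\ell(y))^2\,d\nu(y)\ \le\ \frac{\beta}{\Gamma(\rho)}.\tag{6}$$

### 2.3 The case $\rho\le\rho_0$, and part (c)

The computation in this subsection is valid for every $\rho$. Take $\ell(y)=\sqrt y$, and put $\mu=\int y^{3/2}d\nu$ and $c=\mu/(1+a)$. Then

$$Q(c)=b-\frac{\mu^2}{1+a}=\beta\Big(1+a-\frac{\mu^2}b\Big).$$

For every real $t$ we have $a-\mu^2/b\le a-2t\mu+t^2b$. Therefore

$$Q(c)\le\beta\Big(1+\int(\sqrt y-ty)^2\,d\nu\Big).\tag{7}$$

Choose $t=(1+\sqrt2)/2$. On $[0,1]$, the function $z-tz^2$ has maximum $1/(4t)$ and minimum $1-t$. Both have modulus $(\sqrt2-1)/2$. So the integral in (7) is at most $\rho(3-2\sqrt2)/4$, which proves (6) for $\rho\le\rho_0$.

For (c), choose $t=2/(1+\kappa^{-1/2})$ instead. Then $|1-t\sqrt y|\le\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$ on $[1/\kappa,1]$. The integral in (7) is therefore at most $a\big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\big)^2$, and $a\le h$. Lemma 2 and (5) give (c).

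### 2.4 The case $\rho\ge\rho_0$

Put $q=\sqrt{1+\rho}$, so that $q\ge1+\sqrt2$ and $1/\Gamma(\rho)=(1+q)^2/(4q)$. Define

$$L(y)=\frac{1+qy}{1+q},\qquad\ell(y)=\min\{L(y),\sqrt y\}.$$

We have the identity

$$L(z^2)-z=\frac{(1-z)(1-qz)}{1+q}.\tag{8}$$

Hence $\ell=L$ on $[q^{-2},1]$, and $\ell(y)=\sqrt y$ on $(0,q^{-2}]$.

For the given column, set

$$\tau=\beta/2,\qquad x=q\tau,\qquad c=\frac{(1+q)\tau}{1+x}.$$

**Step 1: the estimate with $L$ in place of $\ell$.** We have $y-cL(y)=(y-\tau)/(1+x)$. Since $b-\beta a=\beta$, we also have $\int(y-\tau)^2d\nu\le\beta+\rho\tau^2$. Thus

$$\begin{aligned}c^2+\int(y-cL(y))^2d\nu&\le\frac{(1+q)^2\tau^2+2\tau+(q^2-1)\tau^2}{(1+x)^2}\\&=\beta\,\frac{1+(1+q)x}{(1+x)^2}\\&=\frac{\beta}{\Gamma(\rho)}-\beta\,\frac{\big(q-1-(1+q)x\big)^2}{4q(1+x)^2}.\end{aligned}\tag{9}$$

The last line is the identity $4qX=(q+X)^2-(q-X)^2$ with $X=1+(1+q)x$.

**Step 2: the cost of replacing $L$ by $\ell$.** The integrand changes only at points $y=z^2$ with $z<1/q$. There $L=L(z^2)\ge z$, and the change is

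$$e(z)=(z^2-cz)^2-(z^2-cL)^2=c(L-z)\big(2z^2-c(L+z)\big)\le2c(L-z)\,z(z-c).$$

In particular, $e(z)\le0$ when $z\le c$. If $c\ge1/q$, then (6) follows from (9).

Suppose that $c<1/q$. For $c<z<1/q$, identity (8) gives

$$e(z)\le\frac{2c}{1+q}\cdot z(1-z)\cdot(1-qz)(z-c)\le\beta\cdot\frac{q-1}{q^2}\cdot\frac{(1-qc)^2}{4q}.$$

The three factors are bounded using, in order, $c\le(1+q)\tau$, the range $z<1/q<1/2$, and the AM–GM inequality. The mass of $\nu$ is less than $q^2$, so the integral increases by at most

$$\beta\,\frac{(q-1)(1-qc)^2}{4q}.\tag{10}$$

On the other hand, $1-qc=(1-qx)/(1+x)>0$. Also $q\ge1+\sqrt2$ implies $1+q\le q(q-1)$. Hence

$$\frac{q-1-(1+q)x}{1+x}\ge(q-1)(1-qc)>0.$$

So the term subtracted in (9) is at least $\beta(q-1)^2(1-qc)^2/(4q)$. This is at least (10), because $q-1\ge1$. This proves (6), and with it Theorem 1(a). ∎

## 3. Extremal examples

### 3.1 Theorem 1(b) for $\rho\ge\rho_0$

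With $q=\sqrt{1+\rho}$, set

$$g=\frac{q^2-1}{q^2+1},\qquad\eta=q^2g,\qquad\omega=\frac{q-1}{q(q+1)}.$$

Then $g+\eta=\rho$ and $0<\omega<1$. We use a state with independent Gaussian coordinates of two kinds: *signals* $\xi$ of variance 1 and *nuisances* $\zeta$ of variance $\omega$. Both kinds count in the MSE.

A *reading* is a scalar measurement $\sqrt g\,\xi+\sqrt\eta\,\zeta$ plus independent noise of variance 1. A single reading has

$$a=g+\eta\omega=q-1,\qquad b=g+\eta\omega^2=\frac{2(q-1)}{q+1}.$$

Its MSE reduction is $\beta=b/(1+a)$. Since $\psi(g)=(q^2-1)/(2q^2)$, we obtain

$$\beta=2\omega,\qquad\frac{\beta}{\psi(g)}=\frac{4q}{(1+q)^2}=\Gamma(\rho).\tag{11}$$

The next lemma holds for any $g,\eta>0$ and $0<\omega\le1$, with $\beta$ the reduction from a single reading.

**Lemma 3.**

(i) If $m$ readings have distinct signals and one common nuisance, they reduce the MSE by at least $(m-1)\psi(g)$.

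(ii) If $m$ readings have one common signal and arbitrary nuisances, they reduce the MSE by at most $m\beta$.

*Proof.* (i) In (4) we have $A=gI+\eta\omega\mathbf{11}^\top$ and $B=gI+\eta\omega^2\mathbf{11}^\top$. These matrices commute, and both equal $gI$ on $\mathbf 1^\perp$.

(ii) Group the readings by nuisance, with group sizes $m_i$. Let $N$ be block diagonal with all-ones blocks of these sizes. Then $A=g\mathbf{11}^\top+\eta\omega N$ and $B=\omega A+(1-\omega)g\mathbf{11}^\top$. By (4) and the Sherman–Morrison formula, the reduction equals

$$\omega\operatorname{tr}\psi(A)+(1-\omega)\,\psi\Big(g\sum_i\frac{m_i}{1+\eta\omega m_i}\Big).$$

The function $\psi$ is increasing and concave, with $\psi(0)=0$. So the reduction is at most

$$m\Big[\omega\,\psi(g+\eta\omega)+(1-\omega)\,\psi\Big(\frac g{1+\eta\omega}\Big)\Big].$$

The bracket is the exact reduction for $m=1$, which is $\beta$. ∎

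Take as sensors the $m$ readings of Lemma 3(i). Then (2), with $S=\emptyset$ and $T=\mathcal O$, gives $\gamma\le m\beta/((m-1)\psi(g))$. By (11), this tends to $\Gamma(\rho)$.

### 3.2 Proof of Theorem 2(a)

Add $m$ decoy sensors to the preceding instance. Each decoy measures its own new independent coordinate of variance 1 and reduces the MSE by $\beta'$, where $\beta<\beta'<\psi(g)$. Its information matrix has norm $\psi^{-1}(\beta')<g<\rho$.

With budget $s=m$, greedy selects only decoys. Hence

$$\frac{f(G_s)}{\mathrm{OPT}_s}\le\frac{m\beta'}{(m-1)\psi(g)}.$$

Let $m\to\infty$ and $\beta'\downarrow\beta$. ∎

### 3.3 Theorem 1(b) for $\rho\le\rho_0$

This example uses Hadamard matrices, which, like decoy sensors, also appear in the lower bound of [8].

Let $z=\sqrt2-1$, so that $1+z^2=2(1-z)$ and $\rho_0=2/z$. In this subsection put $g=\rho z^2/(1+z^2)$. Let $m$ be a power of 2, and let $H$ be an $m\times m$ orthogonal matrix with entries $\pm m^{-1/2}$. For $p\in(0,1)$ with $pm$ an integer, set

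$$M_0^{-1}=\operatorname{diag}\big(I_{pm},\,z^2I_{(1-p)m}\big),\qquad V=\operatorname{diag}\Big(\sqrt{\tfrac gp}\,I_{pm},\ \tfrac1z\sqrt{\tfrac g{1-p}}\,I_{(1-p)m}\Big)H.$$

The sensors are $M_j=v_jv_j^\top$, where $v_j$ are the columns of $V$. Each column has $|v_j|^2=\rho$, $a=2g$ and $b=g(1+z^2)$. By (4),

$$\frac{f(\mathcal O)}m=b-g^2\Big[\frac1{p+g}+\frac{z^2}{1-p+g}\Big].$$

Let $p$ tend through dyadic rationals to $p^*=(1+g(1-z))/(1+z)$. This number lies in $(0,1]$, because $g(1-z)=\rho z^2/2\le z$. The bracket tends to $(1+z)^2/(1+2g)$. Therefore

$$\frac{f(\mathcal O)}{\sum_jf(\{j\})}\longrightarrow1+2g-\frac{g(1+z)^2}{1+z^2}=1+\frac{g(1-z)^2}{1+z^2}=1+\frac{\rho z^2}4=\frac1{\Gamma(\rho)}.$$

This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2(b)

A *Label Cover* instance consists of a simple biregular bipartite graph $(U,U',E)$, alphabets $\Sigma$ and $\Sigma'$, and a map $\pi_{uv}:\Sigma\to\Sigma'$ for each edge $uv$. A labeling $\sigma$ of the vertices satisfies the edge $uv$ if $\pi_{uv}(\sigma_u)=\sigma_v$.

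We use the following consequence of the PCP and parallel repetition theorems [10, 11], in the regular form of [12]. For each $\delta>0$, with alphabets of constant size, it is NP-hard to distinguish these two cases:

- **Yes:** some labeling satisfies every edge.
- **No:** every labeling satisfies at most a fraction $\delta$ of the edges.

Our reduction tests agreement among many neighbors of one vertex. This idea comes from Feige [12]; see also [13].

Take $g,\eta,\omega$ from §3.1. Perturb them slightly so that $\sqrt g,\sqrt\eta,\omega$ are rational and

$$g+\eta\le\rho,\qquad\omega\le\beta,\qquad\beta/\psi(g)<\Gamma(\rho)+\varepsilon/2.$$

This is possible by (11). We will choose integers $d,K\ge2$ and a number $\delta<1/d$ at the end.

Let $\Delta$ be the degree of the vertices in $U'$. A fraction $1/\Delta$ of the edges can always be satisfied. So if $\Delta<d$ we are not in the No case, and we may assume $\Delta\ge d$.

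**Construction.** A *test* is a pair $t=(v,C)$, where $v\in U'$ and $C$ is a set of $d$ neighbors of $v$, called the *members* of $t$. Each test has its own independent state coordinates:

- a signal $\xi_{t,u}$ for each member $u$;
- a nuisance $\zeta_{t,j}$ for each $j\in\Sigma'$.

The sensors are the pairs $(u,i)\in U\times\Sigma$. For each test $t=(v,C)$ with $u\in C$, sensor $(u,i)$ makes one reading with signal $\xi_{t,u}$ and nuisance $\zeta_{t,\pi_{uv}(i)}$. The budget is $s=|U|$.

The construction has polynomial size. The readings of one sensor involve disjoint coordinates, so its information matrix has norm $g+\eta\le\rho$. Also $\lambda_{\min}(M_0)=1$. All matrices are block diagonal over the tests, so $f$ is the sum of the reductions in the individual tests.

Let $Z$ be $d$ times the number of tests. By biregularity, every sensor makes $Z/|U|$ readings. A feasible set therefore makes at most $Z$ readings.

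**Yes case.** Select the sensors $(u,\sigma_u)$ of a satisfying labeling. Each test receives $d$ readings with distinct signals and a common nuisance. By Lemma 3(i),

$$\mathrm{OPT}_s\ge(1-1/d)\,\psi(g)\,Z.\tag{12}$$

**No case.** Let $|S|\le|U|$, and put $S_u=\{i:(u,i)\in S\}$. Call $u$ *heavy* if $|S_u|>K$. Call a test $(v,C)$ *good* if it has no heavy member and the sets $\pi_{uv}(S_u)$, $u\in C$, are pairwise disjoint. Call all other tests *bad*.

We first bound the fraction of bad tests. At most a fraction $1/K$ of $U$ is heavy. By biregularity, at most a fraction $d/K$ of the tests have a heavy member.

Next, choose $v\in U'$ uniformly and then two distinct neighbors $u_1,u_2$ uniformly. For any labeling $\sigma$ of $U$, we claim that

$$p:=\Pr\big[\pi_{u_1v}(\sigma_{u_1})=\pi_{u_2v}(\sigma_{u_2})\big]\le\delta.\tag{13}$$

Indeed, label each $v$ by the projected label of a random neighbor. The expected fraction of satisfied edges is $1/\Delta+(1-1/\Delta)p\ge p$, and it is at most $\delta$.

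Now label each non-heavy $u$ with $S_u\ne\emptyset$ by an independent uniform element of $S_u$, and label the other vertices arbitrarily. If $u_1,u_2$ are not heavy and their projected sets intersect, their projected labels agree with probability at least $K^{-2}$. By (13), such triples $(v,u_1,u_2)$ have probability at most $K^2\delta$. A union bound over pairs of members shows that the fraction of bad tests is at most

$$d/K+d^2K^2\delta.$$

Let $m_t$ be the number of readings made in test $t$.

- In a good test, the readings of different members involve disjoint coordinates. Lemma 3(ii), applied to each member, bounds the reduction by $\beta m_t$.
- In a bad test, the reduction is at most the total prior variance of the coordinates that are read. This is at most $d+\omega m_t\le d+\beta m_t$.

Summing over the $Z/d$ tests gives

$$f(S)\le\big(\beta+d/K+d^2K^2\delta\big)Z.\tag{14}$$

Choose $d$ large, then $K$ large, then $\delta$ small. The ratio of the bound (14) to the bound (12) is then less than $\Gamma(\rho)+\varepsilon$. Since $f$ can be evaluated exactly in polynomial time, a $(\Gamma(\rho)+\varepsilon)$-approximation would distinguish the two cases. ∎

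## 5. Kalman filtering and smoothing

Consider the Gaussian system of [1]:

$$x_{k+1}=Fx_k+w_k,\qquad y_{u,k}=H_ux_k+v_{u,k}.$$

The initial state, process noise and measurement noises are independent, with positive definite covariances $\Pi_0$, $R_w$ and $R_{v,u}$. Put $J_u=H_u^\top R_{v,u}^{-1}H_u$ and $J_S=\sum_{u\in S}J_u$. Fix weights $\theta_0,\dots,\theta_{N-1}\ge0$.

The filter with sensor set $S$ satisfies $\Pi_0(S)=\Pi_0$ and

$$P_k(S)=\big(\Pi_k(S)^{-1}+J_S\big)^{-1},\qquad\Pi_{k+1}(S)=FP_k(S)F^\top+R_w.\tag{15}$$

By induction, both matrices are nonincreasing in $S$ in the semidefinite order.

The analysis in [1] treats objectives $\sum_k\theta_kf_k$ in which each $f_k$ has the form (1). For filtering, that form requires the prediction covariance $\Pi_k$ to be held fixed as $S$ varies. Part (a) below covers that setting. Part (c) covers the full recursion (15).

**Theorem 3.** Each objective below satisfies (2), and hence the greedy guarantee (3), with the stated constant.

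(a) Let $f=\sum_k\theta_kf_k$, where $f_k$ has the form (1) with parameters $\rho_k,\kappa_k$. Then
$$\gamma\ge\min_k\Gamma(\rho_k)\ge\min_k\kappa_k^{-1/2}.$$
This replaces the constant $\min_k\kappa_k^{-1}$ in the MSE guarantees of [1, Theorems 5 and 6].

(b) For the reduction in the smoothing MSE of the trajectory $(x_0,\dots,x_{N-1})$, we have $\gamma\ge\Gamma(\bar\rho)$, where
$$\bar\rho=\max\{\|\Pi_0\|,\|R_w\|\}\Big(\sum_{i=0}^{N-1}\|F^i\|\Big)^2\max_u\|J_u\|.$$

(c) Let $f(S)=\sum_k\theta_k\operatorname{tr}[P_k(\emptyset)-P_k(S)]$. Suppose that $\Pi_0,R_w\succeq p_-I$ with $p_->0$, and that $\Pi_k(\emptyset)\preceq p_+I$ for $k<N$. Put $\chi=p_+/p_-$ and $\rho=p_+\max_u\|J_u\|$. Then
$$\gamma\ge\frac{\Gamma(\rho)}{1+\chi^5\|F\|^2}.$$
If the weights are nonincreasing, $\chi^5$ may be replaced by $\chi^2$.

The denominator in (c) does not depend on the sensors. If $F$ has spectral radius less than 1, then $\bar\rho$ and $p_+$ can be bounded independently of the horizon $N$.

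*Proof.* (a) Inequality (2) is linear in $f$, so this follows from Theorem 1(a).

(b) Let $\Phi$ be the block lower triangular matrix with blocks $F^{i-j}$ for $i\ge j$. The objective has the form (1), with
$$M_0^{-1}=\Phi\operatorname{diag}(\Pi_0,R_w,\dots,R_w)\Phi^\top,\qquad M_u=I\otimes J_u.$$
Since $\|\Phi\|\le\sum_i\|F^i\|$, its parameter is at most $\bar\rho$.

(c) Fix disjoint $S,T$. Unprimed matrices refer to $S$, and primed matrices refer to $S\cup T$. All prediction covariances lie between $p_-I$ and $p_+I$. Put

$$D_k=P_k-P_k',\qquad E_k=P_k-(P_k^{-1}+J_T)^{-1}.$$

Thus $E_k\succeq0$ is the gain from using $T$ at time $k$ only. Apply Theorem 1(a) with prior covariance $P_k$, and use $P_k(S\cup\{u\})\preceq(P_k^{-1}+J_u)^{-1}$. Summing over $k$ gives

$$\Gamma(\rho)\sum_k\theta_k\operatorname{tr}E_k\le\sum_{u\in T}f(u\mid S).\tag{16}$$

It remains to bound $f(T\mid S)=\sum_k\theta_k\operatorname{tr}D_k$ in terms of the $E_k$.

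Let $J=J_{S\cup T}$ and $L_k=I-P_k'J=P_k'(\Pi_k')^{-1}$. The Kalman gain minimizes the error covariance in the semidefinite order. Comparing it with the gain of the primed filter gives

$$(\Pi_k^{-1}+J)^{-1}\preceq L_k\Pi_kL_k^\top+P_k'JP_k'=P_k'+L_k(\Pi_k-\Pi_k')L_k^\top.$$

Hence $D_0=E_0$ and $D_k\preceq E_k+L_kFD_{k-1}F^\top L_k^\top$. Iterating,

$$\operatorname{tr}D_k\le\operatorname{tr}E_k+\sum_{j<k}\|\Psi_{kj}\|^2\operatorname{tr}E_j,\qquad\Psi_{kj}=(L_kF)\cdots(L_{j+1}F).\tag{17}$$

To bound $\Psi_{kj}$, factor each $L_i$ as
$$L_i=(P_i')^{1/2}\big[(P_i')^{1/2}(\Pi_i')^{-1/2}\big](\Pi_i')^{-1/2}.$$
Each bracket has norm at most 1. Between consecutive brackets in $\Psi_{kj}$ stands a matrix $X_i=(\Pi_i')^{-1/2}F(P_{i-1}')^{1/2}$, and

$$X_iX_i^\top=I-(\Pi_i')^{-1/2}R_w(\Pi_i')^{-1/2}\preceq(1-1/\chi)I.$$

The two end factors, $(P_k')^{1/2}$ and $(\Pi_{j+1}')^{-1/2}F$, have squared norms at most $p_+$ and $\|F\|^2/p_-$. Therefore

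$$\|\Psi_{kj}\|^2\le\chi\|F\|^2(1-1/\chi)^{k-j-1}.$$

The sum of these bounds over $k>j$, or over $j<k$, is at most $\chi^2\|F\|^2$.

If the weights are nonincreasing, (17) now gives
$$f(T\mid S)\le(1+\chi^2\|F\|^2)\sum_k\theta_k\operatorname{tr}E_k.$$
Together with (16), this proves the claim in that case.

For general weights, note that $P_jP_k^{-1}=I+P_j(\Pi_k^{-1}-\Pi_j^{-1})$. Its norm is at most $1+p_+(1/p_--1/p_+)=\chi$, so $P_j^2\preceq\chi^2P_k^2$. Also $\Pi_j^{-1}\preceq\chi\Pi_k^{-1}$, so $P_j\succeq P_k/\chi$. Formula (4), with $VV^\top=J_T$, then gives $\operatorname{tr}E_j\le\chi^3\operatorname{tr}E_k$.

By (17), $\operatorname{tr}D_k\le(1+\chi^5\|F\|^2)\operatorname{tr}E_k$ for every $k$. Now apply (16). ∎

## 6. Scope

Theorems 1(b) and 2 apply to filtering and smoothing already at horizon $N=1$, so the rate $\rho^{-1/2}$ is optimal there as well. I do not claim that the dependence on $\chi$ in Theorem 3(c) is sharp. The hardness proof uses vector-valued sensors, while the sharpness of $\Gamma$ and the bad examples for greedy use only scalar ones.

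As in [1], the guarantees concern the reduction in error. The other objective of [1], the reduction in $\|Y(S)\|$, admits no positive multiplicative guarantee in polynomial time at any $\rho>0$ unless P = NP. To see this, take $M_0=I$ and $M_u=\rho\operatorname{diag}(\mathbf 1_{C_u})$ for a set system $(C_u)$. The reduction is positive exactly when the selected sets form a cover.
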